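\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Level spacing distribution of a Lorentzian matrix of arbitrary size, from the edge to the bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The level spacing distribution of a Lorentzian Hamiltonian is known exactly for $2\times2$ matrices. At the edge of a larger spectrum it has been described by numerical fits. We give an exact formula for every size $N$ and every $\beta>0$, together with its large $N$ limit at the edge. The $k$th spacing from the edge has a density falling off as $s^{-1-k-\beta k(k-1)/2}$, with an explicit amplitude, so only the two outermost spacings have no mean. The averaged edge spacing has exponent exactly $2$, and we explain why fits give less. Finally we prove, uniformly in $N$ and $k$, that the tail of the $k$th spacing is Gaussian up to about $k$ mean spacings and a power law beyond.
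\end{abstract}

\maketitle

The distance between neighbouring energy levels is the standard probe of quantum chaos. For Gaussian random matrices its distribution starts as $s^\beta$, ends with a Gaussian tail, and is close to Wigner's $2\times2$ formula \cite{Mehta,Forrester}. Chaotic scattering leads to another ensemble. The scattering matrix of a finite cavity follows Dyson's circular ensemble when the $N\times N$ Hamiltonian is Lorentzian, with a suitable center $\mathcal E$ and width $\lambda$ \cite{Brouwer}:
\begin{equation}
P(\mathcal H)\propto\det\big(\lambda^2+(\mathcal H-\mathcal E)^2\big)^{-\beta(N-1)/2-1}.
\end{equation}
Inverses and principal submatrices of Lorentzian matrices are Lorentzian \cite{Hua,Brouwer}. The effective Hamiltonian seen by the leads is therefore Lorentzian too, and its size is the number of modes. Small and large sizes are thus both of interest.

Spacings do not depend on $\mathcal E$ and are proportional to $\lambda$, so we set $\mathcal E=0$, $\lambda=1$. The levels $E_1>\dots>E_N$ then have a density proportional to
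\begin{equation}
\prod_{i<j}(E_i-E_j)^\beta\prod_i(1+E_i^2)^{-\beta(N-1)/2-1}.
\label{jpdf}
\end{equation}
We allow any $\beta>0$. We write $\mathcal P_{ij}$ for the density of $E_i-E_j$, $i<j$, and $\mathcal P_k$ for that of the $k$th spacing $s_k=E_k-E_{k+1}$.

Abbout and Mei \cite{AM} solved the case $N=2$. They found a hypergeometric law whose tail $4/(\pi s^2)$ does not depend on $\beta$. For larger matrices they simulated the spacing averaged over a few edge levels and fitted a tail $s^{-\alpha}$. The exponent was mostly below $2$, and moved towards $2$ as levels were added. They also raised the question of where the edge begins.

Other work on this ensemble concerns single levels or the point process. The largest level is treated in Refs.~\cite{WF,NNR,MSVV}. For $\beta=2$ the large levels converge to the inverted sine process \cite{BO}, and related heavy-tailed ensembles are studied in Ref.~\cite{KM}. Individual levels for general $\beta$ are described in Ref.~\cite{Nikeghbali}, and tails of individual spacings at a soft edge in Ref.~\cite{Liu}. We know of no earlier analytical treatment of the edge spacings of Eq.~(\ref{jpdf}) for $N>2$.

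In what follows we obtain $\mathcal P_{ij}$ for all $N$ and $\beta$ [Eq.~(\ref{exact})], its tail [Eq.~(\ref{tail})], and the large $N$ law at the edge [Eq.~(\ref{limit})]. The tails are governed by
\begin{equation}
\nu_k=k+\beta k(k-1)/2 .
\end{equation}
Our main estimate connects the edge to the bulk. By symmetry it is enough to take $k\le N/2$. Let
\begin{equation}
X_k=\rho_k s_k,\qquad \rho_k=\frac N\pi\sin^2\frac{\pi k}{N},
\end{equation}
where $\rho_k$ is the density of states at $\cot(\pi k/N)$, the classical position of the $k$th level. There are constants $c,C>0$, depending only on $\beta$, such that for all $N$, all $k\le N/2$ and all $t>0$,
\begin{equation}
c\Big(1+\frac{t^2}{k^2}\Big)^{-Ck^2}\!\!\le\Prob(X_k>t)\le C\Big(1+\frac{t^2}{k^2}\Big)^{-ck^2}\!.
\label{main}
\end{equation}
On both sides of $t\approx k$ the leading exponent is exact. For $t\ge Ck$,
\begin{equation}
(ck/t)^{\nu_k}\le\Prob(X_k>t)\le(Ck/t)^{\nu_k}.
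\label{far}
\end{equation}
For $t\to\infty$ with $t/k\to0$, and any $N\ge2k$,
\begin{equation}
\ln\Prob(X_k>t)\sim-\beta\pi^2t^2/16 .
\label{near}
\end{equation}

\section{Level spacing distribution}

We start from the usual substitution $E=\cot(\theta/2)$, which maps Eq.~(\ref{jpdf}) to the circular ensemble \cite{Brouwer,WF}. Put $\tau=\beta/2$ and $g_j=\Gamma(1+j\tau)$. The unordered levels have the law
\begin{equation}
\frac1{Z_N}\prod_{i<j}d(x_i,x_j)^\beta\prod_i\sigma(dx_i),\qquad Z_N=\frac{g_N}{g_1^N},
\label{circ}
\end{equation}
where
\begin{equation*}
d(x,y)=\frac{2|x-y|}{\sqrt{(1+x^2)(1+y^2)}},\quad\sigma(dx)=\frac{dx}{\pi(1+x^2)}.
\end{equation*}
On the circle, $d$ is the chord length, $\sigma$ is the uniform measure, and $x=\infty$ is the point $\theta=0$.

Define the unfolded levels and their spacings by
\begin{gather*}
z_j=\frac N\pi\arccot E_j\in(0,N),\\
a_j=z_{j+1}-z_j,\qquad a_0=N+z_1-z_N,
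\end{gather*}
and let $L_r=a_1+\dots+a_r$, $L_0=0$. Let $\langle\cdot\rangle$ be the average over the simplex $a_0+\dots+a_{N-1}=N$ with weight
\begin{equation}
\prod_{0\le p<r\le N-1}\sin^\beta\frac{\pi(L_r-L_p)}N .
\label{weight}
\end{equation}
This is the law of the spacings of the circular ensemble seen from a typical level. It is invariant under cyclic shifts of the $a_j$, so $\langle a_j\rangle=1$. The density of the $z_j$ is proportional to Eq.~(\ref{weight}), and at fixed spacings $z_1$ runs over $(0,a_0)$. Hence the expectation of any $f(z_1,a)$ is
\begin{equation}
\Big\langle\int_0^{a_0}f(u,a)\,du\Big\rangle .
\label{palm}
\end{equation}
In particular, the probability that an arc of $t$ mean spacings is empty is
\begin{equation}
H(t)=\Prob(z_1>t)=\langle(a_0-t)_+\rangle ,
\label{hole}
\end{equation}
and $H''$ is the spacing density of the circular ensemble.

Now fix the $a_j$ and put $x=E_i$, $y=E_j$, $s=x-y$. The quantity
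\begin{equation*}
w=\cot\frac{\pi(L_{j-1}-L_{i-1})}N=\frac{1+xy}{x-y}
\end{equation*}
does not depend on $u=z_1$. For a given $s$ there are at most two solutions,
\begin{equation*}
x=\frac{s\pm R}2,\qquad R=|x+y|=\sqrt{s^2+4sw-4}.
\end{equation*}
Since $dx/du=-\pi(1+x^2)/N$, and likewise for $y$, we have $|ds/du|=\pi sR/N$. Changing variables in Eq.~(\ref{palm}) gives
\begin{equation}
\mathcal P_{ij}(s)=\frac N{\pi s}\Big\langle\frac{\chi_++\chi_-}{\sqrt{s^2+4sw-4}}\Big\rangle .
\label{exact}
\end{equation}
Here $\chi_\pm=1$ if $R^2>0$ and
\begin{equation}
L_{i-1}<\frac N\pi\arccot\frac{s\pm R}2<L_{i-1}+a_0,
\label{chi}
\end{equation}
and $\chi_\pm=0$ otherwise.

In two cases the constraint (\ref{chi}) disappears. Note that both roots always give a value of $z_i$ in $(0,N-L_{j-1}+L_{i-1})$, because $x$ and $y$ are real with $x>y$. For the width $E_1-E_N$ of the spectrum this interval is $(0,a_0)$, so
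\begin{equation}
\mathcal P_{1N}(s)=\frac{2N}{\pi s}\int_0^N\frac{H''(t)\,dt}{\sqrt{s^2-4s\cot(\pi t/N)-4}} .
\label{range}
\end{equation}
For the $k$th spacing, shift the indices cyclically so that $a_k$ becomes $a_1$. The intervals (\ref{chi}) for $k=1,\dots,N-1$ then tile $(0,N-a_1)$, so
\begin{equation}
\sum_{k=1}^{N-1}\mathcal P_k(s)=\frac{2N}{\pi s}\int_0^N\frac{H''(t)\,dt}{\sqrt{s^2+4s\cot(\pi t/N)-4}} .
\label{abel}
\end{equation}
Both integrals run over the region where the radicand is positive.

The Lorentzian spacing law is thus an Abel transform of the circular one. For $N=2$ we have $H''\propto\sin^\beta(\pi t/2)$, and Eq.~(\ref{abel}) is the law of Ref.~\cite{AM}. For $N=3$ it gives $2\mathcal P_1$.

\section{The distribution at small and large spacing}

A large spacing requires several levels to gather near $\infty$. Let $\mu_k$ be the law of the other $N-k$ levels when $k$ levels sit exactly there:
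\begin{equation*}
\mu_k(dx)=\frac1{Z_NQ_k}\prod_{i<j}d(x_i,x_j)^\beta\prod_jd(x_j,\infty)^{\beta k}\sigma(dx_j).
\end{equation*}
It is symmetric under $x\to-x$, and $\mu_0$ is the law (\ref{circ}). The Morris integral \cite{Forrester} gives
\begin{equation*}
Z_NQ_k=\prod_{j=0}^{N-k-1}\frac{g_{j+2k}\,g_{j+1}}{g_{j+k}^2\,g_1}.
\end{equation*}
Therefore $Q_0=Q_1=1$ and
\begin{equation}
\frac{Q_{l+1}}{Q_l}=\frac{g_1\,g_l^2\,g_{N+l}}{g_{2l}\,g_{2l+1}\,g_{N-l}} .
\label{Q}
\end{equation}
We also need Selberg's integral \cite{Forrester},
\begin{align*}
I_k&=\int_{[0,1]^k}\prod_{i<j}|v_i-v_j|^\beta\,dv\\
&=\prod_{j=0}^{k-1}\frac{g_j^2\,g_{j+1}}{g_1\,\Gamma(2+(k+j-1)\tau)} .
\end{align*}

Call $y_1,\dots,y_k$ the $k$ largest levels and $x_j$ the others, both unordered. By Eq.~(\ref{circ}), their law on $\{\min y>\max x\}$ is
\begin{multline}
\binom NkQ_k\prod_{l<p}d(y_l,y_p)^\beta\prod_{l,j}\bigg(\frac{y_l-x_j}{\sqrt{1+y_l^2}}\bigg)^{\beta}\\
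\times\prod_l\sigma(dy_l)\;\mu_k(dx).
\label{split}
\end{multline}
In this section and the next, $N$ is fixed, and densities are those obtained by integrating the joint density over the remaining variables.

\emph{Large spacing.} Write $\mathcal P_{ij}=\mathcal P_{ij}^++\mathcal P_{ij}^-$ according to the sign of $E_i+E_j$. By reflection, $\mathcal P^-_{ij}=\mathcal P^+_{N+1-j,N+1-i}$. To compute $\mathcal P^+_{ij}(s)$, use Eq.~(\ref{split}) with $k=i$. Then $E_j=\xi$, the $(j-i)$th largest of the $x$'s. At the cost of a factor $k$, take $y_1$ to be the smallest of the $y$'s. Put $y_l=\xi+su_l$, with $u_1=1$ and the other $u_l>1$. The Jacobian is $s^{k-1}$.

The condition $E_i+E_j>0$ means $\xi>-s/2$. Hence $y_l\ge su_l/2$, and
\begin{gather*}
d(y_l,y_p)\le\frac8s\Big|\frac1{u_l}-\frac1{u_p}\Big|,\qquad\frac1{1+y_l^2}\le\frac4{s^2u_l^2},\\
\frac{|y_l-x_j|}{\sqrt{1+y_l^2}}\le\sqrt{1+x_j^2}.
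\end{gather*}
So $s^{1+\nu_k}$ times the integrand is at most a constant times $\prod_lu_l^{-2}\prod_j(1+x_j^2)^{\tau k}$. This is integrable, since $\prod_j(1+x_j^2)^{\tau k}\mu_k(dx)$ is a multiple of the Lorentzian law of size $N-k$.

At fixed $u$ and $x$, as $s\to\infty$, the constraints become void and the last ratio tends to $1$. Also $s\,d(y_l,y_p)\to2|u_l^{-1}-u_p^{-1}|$. With $v_l=1/u_l$, the remaining integral is
\begin{equation*}
k\int_{[0,1]^{k-1}}\prod_{l<p}|v_l-v_p|^\beta\Big|_{v_1=1}dv_2\cdots dv_k=\nu_kI_k,
\end{equation*}
because Selberg's integral over $[0,b]^k$ equals $b^{\nu_k}I_k$. Dominated convergence now gives, with $i'=N+1-j$,
\begin{equation}
\mathcal P_{ij}(s)=\frac{\kappa_i+o(1)}{s^{1+\nu_i}}+\frac{\kappa_{i'}+o(1)}{s^{1+\nu_{i'}}},
\label{tail}
\end{equation}
where
\begin{equation}
\kappa_k=\binom Nk\frac{2^{\nu_k}\nu_kQ_kI_k}{(2\pi)^k},\qquad\kappa_1=\frac N\pi .
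\label{kappa}
\end{equation}

Thus $\mathcal P_k(s)\sim\kappa_ks^{-1-\nu_k}$ for $k<N/2$, and the amplitude doubles for $k=N/2$. The tail $4/(\pi s^2)$ of the $2\times2$ matrix is this doubled case, and its analogue for $N\ge3$ is $N/(\pi s^2)$. For $q>0$ and $k\le N/2$, the $q$th moment of $s_k$ is finite exactly when $q<\nu_k$. Since $\nu_2=2+\beta$, every spacing except $s_1$ and $s_{N-1}$ has a finite mean and variance.

\emph{Small spacing.} Place two levels at $x$ and $x+s$ in Eq.~(\ref{circ}):
\begin{equation*}
\mathcal P_k(s)=\frac{N(N-1)}{\pi^2Z_N}\int\frac{d(x,x+s)^\beta J_k(x,s)\,dx}{(1+x^2)(1+(x+s)^2)}.
\end{equation*}
Here $J_k$ is the integral over the other levels, with $k-1$ of them above $x+s$ and the rest below $x$. It is bounded and tends to $J_k(x,0)>0$ as $s\to0$. Rotation invariance gives $\sum_kJ_k(x,0)=Z_NQ_2$. The ratio $d(x,x+s)/s$ is at most $2$ and tends to $2/(1+x^2)$. Dominated convergence gives $\mathcal P_k(s)\sim A_ks^\beta$ with $A_k>0$ and
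\begin{equation}
\sum_kA_k=\frac{2^\beta N(N-1)Q_2}{\pi^2}\,B\Big(\frac12,\beta+\frac32\Big),
\label{small}
\end{equation}
where $B$ is Euler's beta function.

\section{Averaged level spacing at the edge}

The average of the spacings between the $n$ largest levels is $\bar s=(E_1-E_n)/(n-1)$. This is the quantity simulated in Ref.~\cite{AM}. Take $2\le n\le N-1$. Equation~(\ref{tail}) shows that its exponent is exactly $2$. To understand the fits we need the next term.

By the previous section, $\mathcal P^-_{1n}=O(s^{-3-\beta})$. By Eq.~(\ref{split}),
\begin{equation*}
\mathcal P^+_{1n}(s)=\frac N\pi\int\frac{\mu_1(dx)}{1+y^2}\prod_j\bigg(\frac{y-x_j}{\sqrt{1+y^2}}\bigg)^\beta .
\end{equation*}
Here $y=s+\xi$, the point $\xi$ is the $(n-1)$th largest $x_j$, and the integral is restricted to $y>\max x$ and $y>s/2$.

Let $M=\max|x_j|$. Since $d\le2$, the definition of $\mu_1$ gives $\mu_1(M>s)=O(s^{-1-\beta})$. In particular $M$ is integrable. On $M\le s/4$ the restrictions hold automatically, and the integrand is
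\begin{equation*}
\frac1{s^2}\bigg[1-\frac{2\xi+\beta\sum_jx_j}s+O\Big(\frac{1+M^2}{s^2}\Big)\bigg].
\end{equation*}
The last term in the bracket integrates to $o(1/s)$ on this set. Extending the integral of the first two terms to all $x$ also costs $o(1/s)$, and $\sum_jx_j$ has mean zero.

On $M>s/4$, bound the ratio containing the $x_j$ of largest modulus by $6M/s$, and the others by $(1+x_j^2)^{1/2}$. The integrand is then at most a constant times $s^{-2-\beta}\prod_j(1+x_j^2)^\tau$. Under the Lorentzian law of size $N-1$, the event $M>s/4$ has probability $O(1/s)$. This region therefore contributes $O(s^{-3-\beta})$.

With $m_n=\int\xi\,d\mu_1$, we conclude that $\bar s$ has the density
\begin{equation}
\bar{\mathcal P}(\bar s)=\frac{N}{\pi(n-1)\bar s^2}\bigg[1-\frac{2m_n}{(n-1)\bar s}+o\Big(\frac1{\bar s}\Big)\bigg].
\label{averaged}
\end{equation}
The numbers $m_n$ decrease strictly with $n$, and reflection gives $m_n=-m_{N+2-n}$. Hence $m_n>0$ exactly when $n<N/2+1$. The exponent read on a log-log plot between $\bar s$ and $2\bar s$ is
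\begin{equation}
\log_2\frac{\bar{\mathcal P}(\bar s)}{\bar{\mathcal P}(2\bar s)}=2-\frac{m_n}{(n-1)\bar s\ln2}+o\Big(\frac1{\bar s}\Big).
\end{equation}
For edge levels the correction is negative, and its size decreases with $n$. This accounts for both trends reported in Ref.~\cite{AM}, although the true exponent does not depend on $n$.

\section{Large $N\times N$ Lorentzian Hamiltonian}

As $N\to\infty$, the unfolded circular ensemble converges in law to the $\mathrm{Sine}_\beta$ process \cite{KS}, a stationary simple point process of unit density. Let $\zeta_0<0<\zeta_1<\zeta_2<\dots$ be its points near the origin. Since $E_k=\cot(\pi z_k/N)$, for fixed $n$ we have, in law,
\begin{equation*}
\frac\pi N(E_1-E_n)\to Y_n=\frac1{\zeta_1}-\frac1{\zeta_n}.
\end{equation*}

Equation~(\ref{palm}) holds for the limit process as well. It is the Palm inversion formula \cite{DVJ}, with $\langle\cdot\rangle_\infty$ the average seen from a typical point. With $L=L_{n-1}$ we have $Y_n=L/[u(u+L)]$, which decreases in $u=\zeta_1$. It takes the value $y$ at
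\begin{equation*}
u=U(y)=\tfrac12\big(\sqrt{L^2+4L/y}-L\big).
\end{equation*}
Hence $\Prob(Y_n>y)=\langle\min(a_0,U(y))\rangle_\infty$, and $Y_n$ has the density
\begin{equation}
p_n(y)=\frac1{y^2}\bigg\langle\frac{\one\{a_0>U(y)\}}{\sqrt{1+4/(Ly)}}\bigg\rangle_{\!\infty}.
\label{limit}
\end{equation}

The quantity inside the average increases to $1$ as $y$ grows. So $y^2p_n(y)$ increases to $1$, strictly wherever it is positive. In this limit, the apparent exponent between \emph{any} two points is below $2$.

In the same way, $\pi(E_1-E_N)/N$ converges to $1/\zeta_1-1/\zeta_0=a_0/[u(a_0-u)]$. Its distribution function is $\langle(a_0^2-4a_0/y)_+^{1/2}\rangle_\infty$, an integral of the bulk spacing law alone.

\section{From Gaussian decay to the power law}

We now prove Eqs.~(\ref{main})--(\ref{near}). In this section $c$, $C$ and the $O$ terms depend only on $\beta$, and $c,C$ may change from line to line. We use throughout that $ck^2\le\nu_k\le Ck^2$, and that $ck^2/N\le\rho_k\le Ck^2/N$ for $k\le N/2$.

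\subsection{Crowding near infinity}

Stirling's formula gives $\ln(g_j/g_{j-1})=\tau\ln j+O(1)$. Summing, and using $\sum_{p=i+1}^j\ln(j/p)\le j-i$, we get
\begin{equation*}
\ln(g_j/g_i)=\tau(j-i)\ln j+O(j-i),\qquad0\le i<j.
\end{equation*}
Equation~(\ref{Q}) then yields, for $1\le l\le N-1$,
\begin{equation}
(cN/l)^{\beta l}\le Q_{l+1}/Q_l\le(CN/l)^{\beta l}.
\label{Qbound}
\end{equation}

Let $\Omega_j(s)$ be the event that at least $j$ points have modulus above $s$, and put $n=k+j\le N$. We bound $\mu_k(\Omega_j(s))$ by combining H\"older's inequality with the Morris integral, as Feng and Wei did for small gaps \cite{FW}. Crowding estimates for the sine process were obtained in Ref.~\cite{HV}.

Choose $j$ points $y_l$ with $|y_l|>s$. The other $N-n$ points interact with them and with $\infty$ through $n$ factors of the form $\prod_pd(y,x_p)^\beta$, with $y$ equal to some $y_l$ or to $\infty$. By H\"older's inequality and rotation invariance, the integral over these $N-n$ points is at most $Z_NQ_n$. Moreover $d(y_l,y_p)$, $d(y_l,\infty)$ and $\sigma(|y|>s)$ are all at most $4/s$. Hence
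\begin{equation*}
\mu_k(\Omega_j(s))\le\binom Nj\frac{Q_n}{Q_k}\Big(\frac4s\Big)^{\nu_n-\nu_k}.
\end{equation*}

Now $(n/l)^l\le e^{n-l}$ for $l\le n$. This gives $\binom Nj\le e^n(N/n)^j$ and $Q_{l+1}/Q_l\le C^n(N/n)^{\beta l}$. Also
\begin{equation*}
\nu_n-\nu_k=j+\beta\sum_{l=k}^{n-1}l\ge cjn .
\end{equation*}
So there is a constant $C_1\ge1$ such that, for all $N\ge1$, $k\ge0$ and $j\ge1$,
\begin{equation}
\mu_k(\Omega_j(s))\le\Big(\frac{C_1N}{(k+j)s}\Big)^{\nu_{k+j}-\nu_k}.
\label{crowd}
\end{equation}

\subsection{The power law}

If $s_k>s$, then $E_k>s/2$ or $E_{k+1}<-s/2$. For $k\le N/2$, either case implies $\Omega_k(s/2)$. Equation~(\ref{crowd}) for $\mu_0$, with $s=t/\rho_k$, gives the upper bound in Eq.~(\ref{far}).

For the lower bound, let $1\le k\le N-1$, $K=3C_1$ and $s\ge KN/k$. Let $G$ be the event that, for every $j$, the $j$th largest of the $|x_p|$ is at most $KN/(k+j)$. By Eq.~(\ref{crowd}),
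\begin{equation*}
\mu_k(G)\ge1-\sum_{j\ge1}3^{-j}=\tfrac12 .
\end{equation*}
By symmetry, the part of $G$ where $\sum x_p\le0$ has measure at least $1/4$. There $|x_p|<s$ and $\sum x_p^2\le K^2N^2/k\le ks^2$.

Take $y\in[2s,3s]$. Since $\ln(1-v)\ge-v-v^2$ for $|v|\le1/2$, and $N/s^2\le k$,
\begin{equation*}
\prod_p\frac{y-x_p}{\sqrt{1+y^2}}\ge\exp\Big(-\frac N{8s^2}-\frac k4\Big)\ge e^{-k}.
\end{equation*}
Integrate Eq.~(\ref{split}) over these $x$ and over $y\in[2s,3s]^k$, where $1+y_l^2\le10s^2$. The result is at least
\begin{equation*}
\frac14\binom NkQ_kI_k\,e^{-\beta k^2}(5s)^{-\tau k(k-1)}(10\pi s)^{-k}.
\end{equation*}
Jensen's inequality gives $I_k\ge e^{-3\tau k(k-1)/2}$. Equation~(\ref{Qbound}) gives $\binom NkQ_k\ge(cN/k)^{\nu_k}$. Therefore
\begin{equation}
\Prob(E_k\ge2s,\ E_{k+1}<s)\ge\Big(\frac{cN}{ks}\Big)^{\nu_k}.
\label{lower}
\end{equation}
On this event $s_k>s$, which completes the proof of Eq.~(\ref{far}).

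On the same event $a_k>N/(5\pi s)$. The choice $s=KN/k$ shows that, with $c_0=1/(5\pi K)$,
\begin{equation}
\Prob(a_k>c_0k)\ge e^{-Ck^2},\qquad1\le k\le N-1.
\label{seed}
\end{equation}

\subsection{A spacing with a prescribed index}

By Eq.~(\ref{palm}), $\Prob(a_k>t)=\langle a_0\one\{a_k>t\}\rangle$. The weight $a_0$ could bias the tail. We show that it does so only slightly: for $t\ge1$ and $1\le k\le N-1$,
\begin{equation}
\frac{H(t+1)}{4(t+1)}\le\Prob(a_k>t)\le t\,H(t-1).
\label{index}
\end{equation}

The product $(a_0-t)(\one\{a_0>t\}-\one\{a_k>t\})$ is nonnegative, and $a_0$ and $a_k$ have the same law under $\langle\cdot\rangle$. Hence $\Prob(a_k>t)\le\langle a_0\one\{a_0>t\}\rangle$. The upper bound follows from $a\le t(a-t+1)$ for $a>t\ge1$.

For the lower bound we use log-concavity, which was applied to spacings of other ensembles in Ref.~\cite{Johnston}. The weight (\ref{weight}) is log-concave. By Pr\'ekopa's theorem \cite{Prekopa}, for convex sets $D,D'$ and $0<\eta<1$,
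\begin{equation*}
\langle\one_{(1-\eta)D+\eta D'}\rangle\ge\langle\one_D\rangle^{1-\eta}\langle\one_{D'}\rangle^\eta .
\end{equation*}
In particular $h(t)=\langle\one\{a_0>t\}\rangle$ is log-concave with $h(0)=1$, so $h(t+u)\le h(t)h(u)$. Integrating over $u>0$ gives $H(t)\le h(t)$. By Eq.~(\ref{hole}) we also have $H(1/2)\ge1/2$.

Now take $D=\{a_k>t+1\}$, $D'=\{a_0>1/2\}$ and $\eta=1/(t+1)$. The set $(1-\eta)D+\eta D'$ has measure at least $H(t+1)/2$. On it $a_k>t$ and $a_0>\eta/2$. This gives the lower bound.

\subsection{Position of the $k$th level}

We use the Pr\"ufer phase of the circular ensemble (Theorem 1.2 of Ref.~\cite{KN} and Proposition 2.2 of Ref.~\cite{KS}). Let $\gamma_0,\dots,\gamma_{N-2}$ be independent and rotation invariant in the unit disk, with
\begin{equation*}
\Prob(|\gamma_j|>u)=(1-u^2)^{\tau(N-j-1)}.
\end{equation*}
Set $\phi_0=z/N$ and
\begin{equation*}
\phi_{j+1}=\phi_j+\frac zN+\frac1\pi\operatorname{Im}\ln\frac{1-\gamma_j}{1-\gamma_je^{2\pi i\phi_j}} .
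\end{equation*}
Then $\phi_{N-1}$ is continuous and increasing in $z$, and vanishes at $z=0$. The unfolded levels are distributed as the solutions of $\phi_{N-1}(z)\in\omega+\mathbb Z$, with $\omega$ uniform and independent. Their number $\mathcal N(z)$ in $(0,z]$ thus lies between $\lfloor\phi_{N-1}\rfloor$ and $\phi_{N-1}+1$.

Fix $0<\delta<1$, and let $n=\lceil\delta N\rceil$, $r=N-n$. Write $\phi_r=(r+1)z/N+\mathcal M$. Each logarithmic term in $\mathcal M$ has conditional mean zero, by the mean value property. It is bounded by $|\gamma_j|$, and $\Prob(|\gamma_j|>u)\le e^{-\tau nu^2}$ for $j<r$. Its conditional moment generating function at $b$ is therefore at most $e^{Cb^2/n}$. There are fewer than $N$ terms, so
\begin{equation}
\Prob(|\mathcal M|>v)\le2e^{-c\delta v^2}.
\label{mart}
\end{equation}

Apart from the drift $z/N$, each step of the recursion is an increasing map that fixes the integers and commutes with integer shifts. Hence $\phi_{N-1}\ge\lfloor\phi_r\rfloor$. Likewise $\phi_{N-1}\le\lfloor\phi_r\rfloor+1+\phi'$, where $\phi'$ is obtained by restarting the recursion from $z/N$ at step $r$. This $\phi'$ is the phase of a circular ensemble of size $n$. If $\mathcal N'$ counts the points of that ensemble in an arc of angle $2\pi z/N$, then
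\begin{equation}
(1-\delta)z+\mathcal M-1\le\mathcal N(z)\le z+\mathcal M+3+\mathcal N'.
\label{count}
\end{equation}
For $z\le N/2$, this arc can be rotated into $\{|x|\ge N/2z\}$. Equation~(\ref{crowd}) for size $n$ then gives
\begin{equation}
\Prob(\mathcal N'\ge l)\le\big[2C_1(\delta z+1)/l\big]^{\nu_l}.
\label{rest}
\end{equation}

Let $0<\epsilon\le1/4$ and $k\le N/2$, and take $\delta=\epsilon/(16C_1)$. By Eq.~(\ref{count}), the event $z_{k+1}>(1+\epsilon)k$ forces $\mathcal M\le1-\epsilon k/2$. The event $z_k<(1-\epsilon)k$ forces $\mathcal M\ge\epsilon k/2-3$ or $\mathcal N'\ge\epsilon k/2$. For $l=\lceil\epsilon k/2\rceil$ and large $k$, the bracket in Eq.~(\ref{rest}) is below $1/2$. Hence $z_k$ and $z_{k+1}$ both lie within $\epsilon k$ of $k$, except with probability $C_\epsilon e^{-c_\epsilon k^2}$. The constants depend only on $\beta$ and $\epsilon$, and small $k$ is absorbed in $C_\epsilon$.

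Finally, we have the identity
\begin{equation*}
X_k=\int_{z_k}^{z_{k+1}}\frac{\sin^2(\pi k/N)}{\sin^2(\pi z/N)}\,dz .
\end{equation*}
For $|z-k|\le\epsilon k$, the ratio $\sin(\pi z/N)/\sin(\pi k/N)$ is within $2\epsilon$ of $1$. With $t_\pm=(1\pm2\epsilon)^2t$, we obtain
\begin{equation}
\begin{split}
\Prob(X_k>t)&\le\Prob(a_k>t_-)+C_\epsilon e^{-c_\epsilon k^2},\\
\Prob(X_k>t)&\ge\Prob(a_k>t_+)-C_\epsilon e^{-c_\epsilon k^2}.
\end{split}
\label{sandwich}
\end{equation}

\subsection{The Gaussian decay}

Equations~(\ref{mart}) and (\ref{count}) with $\delta=1/2$ give $H(t)\le Ce^{-ct^2}$ for all $t$. In the other direction, combine Eq.~(\ref{seed}) with the upper bound in Eq.~(\ref{index}), using the index $\lceil(t+1)/c_0\rceil$. This gives $H(t)\ge ce^{-Ct^2}$ whenever $t+1\le c_0(N-1)$.

We insert these bounds in Eqs.~(\ref{index}) and (\ref{sandwich}) with $\epsilon=1/4$. Let $K'$ be a large constant. For $t\le K'k$ we find $\Prob(X_k>t)\le Ce^{-ct^2}$. This implies the upper bound in Eq.~(\ref{main}), since $k^2\ln(1+t^2/k^2)\le t^2$. For $t>K'k$, that bound follows from Eq.~(\ref{far}).

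For the lower bound, take $k_0$ large and $\delta_0<1$ small. If $k\ge k_0$ and $t\le\delta_0k$, then
\begin{equation*}
\Prob(X_k>t)\ge ce^{-Ct^2}-Ce^{-ck^2}\ge\tfrac12ce^{-Ct^2},
\end{equation*}
and $t^2\le2k^2\ln(1+t^2/k^2)$. If instead $t>\delta_0k$ or $k<k_0$, monotonicity and Eq.~(\ref{far}) give
\begin{equation*}
\Prob(X_k>t)\ge\Big(\frac{ck}{\max(t,K'k)}\Big)^{\nu_k},
\end{equation*}
which is at least the left side of Eq.~(\ref{main}) for suitable constants. This proves Eq.~(\ref{main}).

The constant in Eq.~(\ref{near}) needs one more input, which is used nowhere else. Theorem 1.1 of Xu \cite{Xu} implies that, uniformly for $C\le t\le N/2$,
\begin{equation*}
\ln H(t)=\frac\beta2N^2\ln\cos\frac{\pi t}{2N}+O(t).
\end{equation*}
The corresponding result for the sine process is due to Valk\'o and Vir\'ag \cite{VV}. If $t\to\infty$ and $t/k\to0$, then $t/N\to0$, and Eq.~(\ref{index}) gives $\ln\Prob(a_k>t)\sim-\beta\pi^2t^2/16$. The error terms in Eq.~(\ref{sandwich}) are then negligible for each $\epsilon$. Letting $\epsilon\to0$ proves Eq.~(\ref{near}).

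\section{The three symmetry classes}

We now evaluate Eqs.~(\ref{kappa}) and (\ref{small}). The tails of the second spacing are given for $N\ge5$. At $N=2$, the repulsion coefficients reduce to the values $3/8$, $5/(4\pi)$ and $21/(16\pi)$ of Ref.~\cite{AM}.

\subsection{Orthogonal case $\beta=1$}
Here $Q_2=\pi(N+1)/12$, and
\begin{equation*}
\sum_kA_k=\frac{N(N^2-1)}{16},\qquad\mathcal P_2(s)\sim\frac{N(N^2-1)}{12\pi s^4}.
\end{equation*}

\subsection{Unitary case $\beta=2$}
Here $Q_2=N(N+1)/12$, and
\begin{equation*}
\sum_kA_k=\frac{5N^2(N^2-1)}{48\pi},\quad\mathcal P_2(s)\sim\frac{N^2(N^2-1)}{9\pi^2s^5}.
\end{equation*}
Equations~(\ref{range}) and (\ref{abel}) become single integrals of elementary functions, because \cite{Mehta}
\begin{equation*}
H(t)=\det\Big[\delta_{pq}-\frac{\sin(\pi(p-q)t/N)}{\pi(p-q)}\Big]_{p,q=1}^N ,
\end{equation*}
with diagonal entries $1-t/N$.

\subsection{Symplectic case $\beta=4$}
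Here $N$ counts Kramers doublets, $Q_2=N(N+1)(4N^2-1)/540$, and
\begin{align*}
\sum_kA_k&=\frac{7N^2(N^2-1)(4N^2-1)}{960\pi},\\
\mathcal P_2(s)&\sim\frac{4N^2(N^2-1)(4N^2-1)}{675\pi^2s^7}.
\end{align*}

\section{Conclusion}

We obtained the level spacing distribution of a Lorentzian matrix for every size and every $\beta>0$. The inverse square tail of the $2\times2$ matrix persists for the two outermost spacings and for the averaged edge spacing. All other spacings have a finite mean.

As far as tails are concerned, the edge has no sharp boundary. The $k$th spacing decays like a bulk spacing up to about $k$ mean spacings, and as a power law beyond. For $t$ comparable to $k$, our bounds fix the logarithm of the probability only up to a constant factor, and its exact form in that range remains open.

\end{document}
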